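\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\mdh}{\mathbf{mod}_{\cH}}
\newcommand{\edh}{\mathbf{ed}_{\cH}}
\newcommand{\twh}{\mathbf{tw}_{\cH}}
\newcommand{\polyn}{n^{\mathcal{O}(1)}}
\newcommand{\FII}{\textup{\textsf{FII}}\xspace}
\newcommand{\FPT}{\textup{\textsf{FPT}}\xspace}
\newcommand{\FPTAS}{\textup{\textsf{FPT-AS}}\xspace}
\newcommand{\deltof}{\textup{\textsc{Vertex Deletion to}}~\ensuremath{\cF}\xspace}

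\title{A Short Proof of the Equivalence Theorem for FPT Approximations\\
Parameterized by Elimination Distance and Even Less}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance of a graph from a family $\cH$ can be measured by the size of a
modulator ($\mdh$), or by two smaller parameters: elimination distance ($\edh$)
and $\cH$-treewidth ($\twh$). Inamdar et al.\ [FSTTCS 2023] proved that, for
CMSO-definable vertex-deletion problems with Finite Integer Index (\FII), an
\FPT Approximation Scheme (\FPTAS) for one of these parameters yields one for
all three. Their proof replaces parts of the input by equivalent gadgets until
the treewidth is bounded, and then invokes Courcelle's theorem.

We give a short, self-contained proof that needs neither step. It rests on a
min--max identity, which follows in a few lines from the definition of \FII and
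serves directly as a dynamic programming recurrence. As a by-product, the
assumption of CMSO-definability disappears, and $\cH$ only has to be hereditary.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \deltof, we must remove as few vertices as possible from a graph so that what
remains lies in a fixed family $\cF$. \textsc{Vertex Cover}, \textsc{Feedback
Vertex Set} and \textsc{Odd Cycle Transversal} are all of this form. When such a
problem is well understood on a family $\cH$, one hopes to handle graphs that
are close to $\cH$ as well. The classical measure of closeness is $\mdh$, the
number of vertex deletions needed to reach $\cH$. Two finer measures are the
elimination distance $\edh$ of Bulian and Dawar~\cite{BD16} and the
$\cH$-treewidth $\twh$ of Eiben et al.~\cite{EGHK21}. They satisfy
$\twh\le\edh\le\mdh$, and both gaps can be arbitrarily large.

Exact algorithms for the finer parameters were developed by Eiben et
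al.~\cite{EGHK21}, Jansen et al.~\cite{JKW21} and Agrawal et al.~\cite{AKL22}.
Inamdar, Kanesh, Kundu, Ramanujan and Saurabh~\cite{IKKRS23} then turned to
approximation. Call a family \emph{well-behaved} if it is closed under taking
induced subgraphs and disjoint unions. Their main theorem says that the three
parameters are equivalent for approximation schemes, provided that $\cH$ and
$\cF$ are well-behaved, $\cF$ is definable in Counting Monadic Second Order
Logic (CMSO), and the problem has Finite Integer Index (\FII).

The core of their proof is an exact algorithm that follows the graph replacement
method of~\cite{AKL22}; see also~\cite{EGHK21}. It fixes a progressive
representative for each \FII class, identifies the representative of each leaf
of the decomposition by a lemma of Fomin et al.~\cite{FLST18}, and performs a
sequence of replacements while tracking their offsets. It then bounds the
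treewidth of the new graph and applies the optimization version of Courcelle's
theorem~\cite{Cou90}. Yet \FII already says that only a bounded amount of
information crosses a small separator. This suggests the following question.

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\textbf{Question:} Can we run a dynamic program on this information directly,
without identifying any representative and without any logic?
\end{tcolorbox}

Logic-free algorithms are known for ordinary treewidth. Bodlaender and van
Antwerpen-de Fluiter~\cite{BF01} solve problems with \FII by graph reduction.
Lov\'asz~\cite[Theorem~6.48]{Lov12} handles graph parameters whose connection
matrices have finite rank, and Labai and Makowsky~\cite{LM14} extend this to
tropical semirings using bases of graph algebras. Using such a theorem in place
of Courcelle's would exchange one black box for another, and the leaves would
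still have to be replaced.

\subsection{Our contributions}

We answer the question affirmatively. The resulting proof invokes no outside
result, and it gives the following statement.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\cH$ be a hereditary family, and let $\cF$ be a well-behaved family for
which $\Pi=\deltof$ has \FII. If $\Pi$ has an \FPTAS parameterized by $\epsilon$
and one of $\mdh$, $\edh$, $\twh$, then it has one for each of the three.
\end{restatable}

This contains \cite[Theorem~1]{IKKRS23}, and drops two of its hypotheses: that
$\cF$ is CMSO-definable, and that $\cH$ is closed under disjoint union. We keep
the conventions of that paper. A scheme receives the relevant modulator or
decomposition with its input, and schemes may be non-uniform.

\subsection{Our techniques}

Write $A\oplus X$ for two graphs glued along a small boundary, and consider the
infinite symmetric matrix with entries $\OPT(A\oplus X)$. By \FII, every row is
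a translate of a row indexed by a graph of bounded size. By symmetry, so is
every column. It follows at once (Lemma~\ref{lem:minmax}) that
\[
\OPT(A\oplus X)=\min_{Y}\max_{Z}\,
\bigl(\OPT(A\oplus Y)-\OPT(Z\oplus Y)+\OPT(Z\oplus X)\bigr),
\]
where $Y$ and $Z$ range over all graphs of bounded size. The formula does not
require us to know which of these graphs is equivalent to $A$ or to $X$. So we
store, at each node of the decomposition, the table of values $\OPT(A\oplus Y)$
for the graph $A$ below that node. The formula gives the table of a node from
the tables of its children. This takes the place of the representatives, the
replacements and Courcelle's theorem together.

The tables are the vectors that Fomin et al.~\cite[Lemma~3.11]{FLST18} compute
in order to look up a representative; we propagate them instead. The formula is
a min-plus analogue of the skeleton decomposition of a matrix, in the style of
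residuation in minimax algebra~\cite{CG79}.

The remaining ingredients come from~\cite{IKKRS23}. An approximation scheme is
exact on instances with a bounded optimum. A leaf with a large optimum can pay
for its own separator, which is their ``bucket versus ocean'' idea; Hols et
al.~\cite{HKP20} cut off pieces in a similar way for ordinary treewidth.
Finally, optimum values yield solutions by self-reduction. We use the last two
ideas as the two cases of a single greedy step.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple. Families of graphs are non-empty and closed under
isomorphism. A family is \emph{hereditary} if it is closed under induced
subgraphs, in which case it contains the graph with no vertices.

\smallskip\noindent\textbf{Graph Decompositions.}
A \emph{modulator} of $G$ is a set $M\subseteq V(G)$ with $G-M\in\cH$, and
$\mdh(G)$ is the least size of one.

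\begin{definition}
An \emph{$\cH$-elimination decomposition} of $G$ is a rooted forest whose nodes
carry bags that partition $V(G)$. Internal bags have at most one vertex, leaf
bags induce graphs in $\cH$, and the ends of each edge of $G$ lie in the same
bag or in the bags of a node and one of its ancestors. The \emph{depth} is the
largest number of edges on a root-to-leaf path, and $\edh(G)$ is the least
possible depth.
\end{definition}

\begin{definition}
An \emph{$\cH$-tree decomposition} $(T,\chi,L)$ of $G$ consists of a rooted tree
decomposition $(T,\chi)$ and a set $L\subseteq V(G)$. Each vertex of $L$ lies in
exactly one bag, this bag belongs to a leaf, and $G[\chi(t)\cap L]\in\cH$ for
every leaf $t$. We write
\[
H_t=\chi(t)\cap L,\qquad R_t=\chi(t)\setminus L .
\]
The \emph{width} is $\max\{0,\max_t|R_t|-1\}$, and $\twh(G)$ is the least
possible width.
\end{definition}

If $\cH$ is hereditary, removing a set $D$ from $L$ and from all bags gives an
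$\cH$-tree decomposition of $G-D$ of no larger width.

\smallskip\noindent\textbf{Approximation Schemes.}
An \FPTAS parameterized by $\mdh$ (resp.\ $\edh$, $\twh$) receives a graph
together with a modulator of size $p$ (resp.\ a decomposition of depth or width
$p$) and an \emph{accuracy} $\epsilon\in(0,1]$. It returns a solution of size at
most $1+\epsilon$ times the optimum in time $f(p,\epsilon)\cdot\polyn$, where
$n$ is the input length. A non-uniform scheme may use a different algorithm for
each pair $(p,\epsilon)$, but the exponent of $n$ is fixed.

\section{Vertex Deletion to \texorpdfstring{$\cF$}{F}}\label{sec:del}

Section~\ref{sec:del-prelims} recalls the definition of \FII. In
Section~\ref{sec:equiv} we reduce Theorem~\ref{thm:main} to computing the
optimum when every leaf has a bounded optimum. Section~\ref{sec:dp} solves this
task with the min--max identity.

\subsection{Preliminaries for the Deletion Problem}\label{sec:del-prelims}

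Fix $\cH$, $\cF$ and $\Pi$ as in Theorem~\ref{thm:main}. A \emph{solution} for
$G$ is a set $S\subseteq V(G)$ with $G-S\in\cF$, and $\OPT(G)$ is the least size
of a solution.

\begin{observation}\label{obs:basic}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] $\OPT(G[U])+\OPT(G[U'])\le\OPT(G)$ for disjoint $U,U'\subseteq V(G)$.
\item[(b)] $\OPT(G)\le\OPT(G-M)+|M|$ for every $M\subseteq V(G)$.
\item[(c)] If $G$ is the disjoint union of $G'$ and a member of $\cF$, then
$\OPT(G)\le\OPT(G')$.
\end{enumerate}
\end{observation}
\begin{proof}
As $\cF$ is hereditary, a solution for $G$ restricts to solutions for $G[U]$ and
$G[U']$. This gives~(a). For~(b), add $M$ to a solution for $G-M$. For~(c), a
solution for $G'$ is one for $G$, as $\cF$ is closed under disjoint union.
\end{proof}

For a finite set $B$, a \emph{$B$-graph} is a graph whose vertex set contains
$B$. To \emph{glue} two $B$-graphs $A$ and $X$, rename their other vertices so
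that they share exactly $B$, and take their union. We denote the result by
$A\oplus_B X$, or by $A\oplus X$ when $B$ is clear. Gluing is commutative.

\begin{definition}[Finite Integer Index]
Two $B$-graphs are \emph{equivalent}, written $A\equiv A'$, if the difference
$\OPT(A\oplus X)-\OPT(A'\oplus X)$ is the same for all $B$-graphs $X$. The
problem has \FII if, for every finite $B$, there are finitely many equivalence
classes.\footnote{In~\cite{IKKRS23} the condition is phrased through the
questions ``is $\OPT\le k$?'' for all integers $k$, and $X$ may have any set of
boundary labels. Graphs equivalent in that sense are equivalent in ours, so
their hypothesis implies the one used here.}
\end{definition}

Hence for every $w$ there is an integer $c=c(w)\ge w$ such that, whenever
$|B|\le w$, every $B$-graph is equivalent to one with at most $c$ vertices. Let
$\cS_B$ be the set of \emph{all} $B$-graphs with at most $c$ vertices, up to
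renaming the vertices outside $B$. Note that $|\cS_B|\le(c+1)2^{c^2}$.

\subsection{Equivalence Theorem}\label{sec:equiv}

\mainthm*
\begin{proof}
A modulator of size $p$ gives an elimination decomposition of depth $p$: place
its vertices on a path that ends in a leaf holding the rest of the graph. An
elimination decomposition of depth $p$ gives an $\cH$-tree decomposition of
width at most $p$: let $L$ be the union of the leaf bags, add to each bag the
bags of its ancestors, and join the trees under a root with an empty bag. So a
scheme for $\twh$ gives one for $\edh$, which gives one for $\mdh$.

It remains to turn a scheme $\cP$ for $\mdh$ into a scheme for $\twh$. We use
the following lemma, which is proved in Section~\ref{sec:dp}.

\begin{restatable}{lemma}{valuelemma}\label{lem:value}
Suppose we are given an $\cH$-tree decomposition of $G$ in which $|R_t|\le w$
for every node $t$ and $\OPT(G[H_t])\le k$ for every leaf $t$. Using $\cP$, we
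can compute the number $\OPT(G)$ in time $g(w,k)\cdot\polyn$, for some
function~$g$.
\end{restatable}

Let $w$ be the width of the given decomposition plus one, and let
$k=\lceil 4w/\epsilon\rceil$. Call a non-empty set $D\subseteq V(G)$
\emph{affordable} if
\[
|D|\le(1+\epsilon)\bigl(\OPT(G)-\OPT(G-D)\bigr).
\]
It suffices to find an affordable set, or to detect that $G\in\cF$. Indeed, we
can then delete the set and repeat, for at most $|V(G)|$ rounds. The deleted
vertices form a solution, and the bounds of the rounds telescope to
$(1+\epsilon)\OPT(G)$.

For every leaf $t$, run $\cP$ on $G[H_t]\in\cH$ with the empty modulator and
accuracy $\epsilon/2$. Let $S_t$ be the solution it returns.

\smallskip\noindent\textbf{Case 1: $|S_t|>k$ for some leaf $t$.}
We show that $D=S_t\cup R_t$ is affordable. Let $h=\OPT(G[H_t])$. Then
$h\ge|S_t|/2>2w/\epsilon$, so
\[
|D|\le(1+\epsilon/2)h+w\le(1+\epsilon)h .
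\]
All neighbors of $H_t$ lie in $\chi(t)$. Thus $G-D$ is the disjoint union of
$G-\chi(t)$ and $G[H_t]-S_t\in\cF$. By parts (c) and~(a) of
Observation~\ref{obs:basic},
\[
\OPT(G-D)\le\OPT(G-\chi(t))\le\OPT(G)-h,
\]
as required.

\smallskip\noindent\textbf{Case 2: $|S_t|\le k$ for every leaf $t$.}
Lemma~\ref{lem:value} applies to $G$ and, by Observation~\ref{obs:basic}(a), to
every graph $G-v$. Compute the optima of all these graphs. If $\OPT(G)=0$, then
$G\in\cF$. Otherwise some $v$ satisfies $\OPT(G-v)\le\OPT(G)-1$, since every
vertex of an optimal solution does. For any such $v$, the set $\{v\}$ is
affordable.

\smallskip
Each round takes time $\bigl(f(0,\epsilon/2)+g(w,k)\bigr)\cdot\polyn$, where $f$
comes from the running time of $\cP$. This proves the theorem.
\end{proof}

\subsection{The Min--Max Identity and Proof of Lemma~\ref{lem:value}}
\label{sec:dp}

\begin{lemma}\label{lem:minmax}
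If $|B|\le w$, then all $B$-graphs $A$ and $X$ satisfy
\[
\OPT(A\oplus X)=\min_{Y\in\cS_B}\ \max_{Z\in\cS_B}\,
\bigl(\OPT(A\oplus Y)-\OPT(Z\oplus Y)+\OPT(Z\oplus X)\bigr).
\]
\end{lemma}
\begin{proof}
The expression in parentheses equals $\OPT(A\oplus X)$ exactly when
\[
\OPT(A\oplus Y)+\OPT(Z\oplus X)=\OPT(A\oplus X)+\OPT(Z\oplus Y).
\]
By the definition of $\equiv$, this holds if $Z\equiv A$, and it holds if
$Y\equiv X$. Some $Z\in\cS_B$ is equivalent to $A$, so every inner maximum is at
least $\OPT(A\oplus X)$. Some $Y\in\cS_B$ is equivalent to $X$, and its inner
maximum equals $\OPT(A\oplus X)$.
\end{proof}

\valuelemma*
\begin{proof}
Let $c=c(w)$. Call a graph \emph{easy} if its optimum is at most $k+3c$ and we
know a modulator of size at most $3c$ for it. Run with accuracy $1/(k+3c+1)$,
the scheme $\cP$ errs by less than $1$ on an easy graph, and so it returns the
exact optimum. Every graph with at most $3c$ vertices is easy, with its whole
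vertex set as the modulator.

By duplicating internal bags and adding empty leaves, we may assume that every
internal node has exactly two children. For a node $t$, let $G_t$ be the
subgraph of $G$ induced by the bags of $t$ and its descendants. Write $\oplus_t$
for $\oplus_{R_t}$ and $\cS_t$ for $\cS_{R_t}$. Going up the tree, we compute
the tables
\[
\tau_t(W)=\OPT(G_t\oplus_t W)\qquad(W\in\cS_t).
\]
At the root $r$, the entry for the edgeless graph on $R_r$ is $\OPT(G)$.

\smallskip\noindent\textbf{Leaves.}
If $t$ is a leaf, deleting the at most $c$ vertices of $W$ from $G_t\oplus_t W$
leaves $G[H_t]\in\cH$. By Observation~\ref{obs:basic}(b), the optimum of
$G_t\oplus_t W$ is at most $k+c$. So this graph is easy, and $\cP$ gives
$\tau_t(W)$.

\smallskip\noindent\textbf{Internal nodes.}
Let $t$ have children $s$ and $s'$, and fix $W\in\cS_t$. A vertex of $G_s-R_s$
occurs only in bags of the subtree of $s$. It therefore lies neither in $R_t$
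nor in $G_{s'}$, and all its neighbors lie in $G_s$. The same holds with $s$ and
$s'$ exchanged. Since $\chi(t)=R_t\subseteq V(W)$, it follows that
\[
G_t\oplus_t W=G_s\oplus_s(G_{s'}\oplus_{s'}Q),
\]
where $Q$ is the subgraph of $G_t\oplus_t W$ induced by
$V(W)\cup R_s\cup R_{s'}$. Apply Lemma~\ref{lem:minmax} with $A=G_s$:
\begin{equation}\label{eq:first}
\tau_t(W)=\min_{Y\in\cS_s}\max_{Z\in\cS_s}
\Bigl(\tau_s(Y)-\OPT(Z\oplus_s Y)
+\OPT\bigl(Z\oplus_s(G_{s'}\oplus_{s'}Q)\bigr)\Bigr).
\end{equation}
The last graph is $Q$ with $Z$ and $G_{s'}$ glued on, so it equals
$G_{s'}\oplus_{s'}(Z\oplus_s Q)$. By Lemma~\ref{lem:minmax} with $A=G_{s'}$, its
optimum is
\begin{equation}\label{eq:second}
\min_{Y'\in\cS_{s'}}\max_{Z'\in\cS_{s'}}
\Bigl(\tau_{s'}(Y')-\OPT(Z'\oplus_{s'}Y')
+\OPT\bigl(Z'\oplus_{s'}(Z\oplus_s Q)\bigr)\Bigr).
\end{equation}
The graph $Z'\oplus_{s'}(Z\oplus_s Q)$ has vertex set
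$V(W)\cup V(Z)\cup V(Z')$, and hence at most $3c$ vertices. The graphs
$Z\oplus_s Y$ and $Z'\oplus_{s'}Y'$ have at most $2c$ vertices. All three are
easy, so \eqref{eq:first} and~\eqref{eq:second} compute $\tau_t(W)$ from
$\tau_s$ and $\tau_{s'}$.

\smallskip
Each node takes $2^{\mathcal{O}(c^2)}$ arithmetic operations and calls to $\cP$.
Every call has at most $n+3c$ vertices, a modulator of size at most $3c$, and
accuracy $1/(k+3c+1)$. The total time is thus $g(w,k)\cdot\polyn$.
\end{proof}

\subsection{A Variation of the Equivalence Theorem}

The same argument gives the constant-factor variant
from~\cite[Section~3.4]{IKKRS23}, again without CMSO.

\begin{theorem}
Let $\cH$, $\cF$ and $\Pi$ be as in Theorem~\ref{thm:main}. Suppose that $\Pi$
is \FPT parameterized by the solution size, and has a polynomial-time
$\alpha$-approximation on $\cH$ for a constant $\alpha\ge1$. Then $\Pi$ has an
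$(\alpha+\epsilon)$-approximation that is (non-uniformly) \FPT parameterized by
$\twh$ and~$\epsilon$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:value} calls $\cP$ only on graphs whose optimum is at most
$k+3c$, so the exact algorithm can answer these calls. In the proof of
Theorem~\ref{thm:main}, obtain $S_t$ from the $\alpha$-approximation, set
$k=\lceil\alpha w/\epsilon\rceil$, and define affordable sets with the factor
$\alpha+\epsilon$. In Case~1 we now have $h\ge|S_t|/\alpha>w/\epsilon$, and so
$|D|\le\alpha h+w\le(\alpha+\epsilon)h$. The rest is unchanged.
\end{proof}

\section{Conclusion}

We have derived the equivalence of $\mdh$, $\edh$ and $\twh$ for approximating
vertex-deletion problems from one identity, one dynamic program and one greedy
rule.

We end with two remarks. First, beyond the scheme $\cP$, the only advice our
algorithm needs is an upper bound on the integer $c(w)$. If such a bound is
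computable, and $\cP$ is uniform with a computable running time bound, then the
new scheme has both properties too. Second, Inamdar et al.\ also give companion
theorems for packing and domination, which we have not reproved here.
Lemma~\ref{lem:minmax} holds for those problems whenever they have \FII, since
its proof uses nothing else. The greedy step, however, is specific to vertex
deletion.

\end{document}
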